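\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\des}{des}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Length of a product of random reflections]
{Length of a product of random reflections in an arbitrary finite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact formula for the expected length of a product of $t$
random reflections in every finite Coxeter group. The formula extends
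to factors with arbitrary conjugation-invariant distributions, to the
probability of each single inversion, and to the number of descents.
For an irreducible group of rank $n$ we also show that the length of
a product of $t$ random reflections is Gaussian, with an explicit
variance, up to an error $O(\min(n,t)^{-1/2})$. The exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The expected number of inversions in a product of $t$ random adjacent
transpositions was considered in 2000 by Eriksson, Eriksson and
Sj\"ostrand~\cite{EES}. Exact formulas were found in 2005 by
Eriksen~\cite{Er} and in 2010 by Bousquet-M\'elou~\cite{BM}.
In 2004, Eriksen and Hultman~\cite{EH} allowed all transpositions as
factors and measured the product by its absolute length.

In 2010, Sj\"ostrand~\cite{Sj} computed the expected ordinary length of
a product of $t$ random reflections in the Coxeter groups $A_n$, $B_n$,
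$D_n$ and $I_2(m)$. He treated the families one by one and did not
cover the six exceptional groups. He also asked for the expected number
of descents in a finite Coxeter group. In 2014, Hultman~\cite{Hu}
answered this for the symmetric groups, where he could replace the
transpositions by any union of conjugacy classes.

Here we solve these problems for \emph{all} finite Coxeter groups and
\emph{all} conjugation-invariant distributions of the factors
(Theorem~\ref{th:main}). For example, in any group of type A, D or E,
with rank $n$ and Coxeter number $h$, a product of $t$ random
reflections has expected length
\[
\frac{nh}{4}-\frac{n(h+1)}{6}\Bigl(1-\frac2n\Bigr)^t
-\frac{n(h-2)}{12}\Bigl(1-\frac4n\Bigr)^t .
\]
We then pass from the mean to the distribution. For irreducible groups
we prove a normal approximation with an explicit variance and with no
condition relating $t$ to $n$ (Theorem~\ref{th:clt}). It shows that the
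length reaches its stationary limit law after $\frac14n\log n$ steps.
In type A this is half the time that the permutation itself needs to
become uniform~\cite{DS}.

Sections~\ref{sec:def} and~\ref{sec:known} fix the notation and recall
earlier results. In section~\ref{sec:class} we express the mean length
of a conjugacy class as a sum of angles. The exact formulas are proved
in section~\ref{sec:exact} and the limit law in section~\ref{sec:limit}.
Section~\ref{sec:future} lists what remains to be done.

\section{Definitions and notation}\label{sec:def}
\noindent
Standard facts on finite Coxeter groups are taken from~\cite{GP,Hum}.
Let $(W,S)$ be a finite Coxeter system of rank $n$, acting on an
$n$-dimensional Euclidean space $V$. Let $T$ be its set of reflections
and $N=\abs{T}$. We scale the root system $\Phi$ so that
$(\alpha,\alpha)=2$ for \emph{every} root, also in types B, F and G.
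Thus $s_\alpha x=x-(x,\alpha)\alpha$. Put $\eps(\alpha)=1$ for positive
and $\eps(\alpha)=-1$ for negative roots. An \emph{inversion} of $w$ is
a root $\alpha>0$ with $w\alpha<0$. The length $\ell(w)$ counts all
inversions, and the descent number $\des(w)$ counts those that are
simple roots.

By a \emph{plane} we mean a two-dimensional subspace $X$ spanned by
roots. Its roots form a regular $2m_X$-gon. Some element of $W$ carries
$X$ to the span of two simple roots, and $m_X$ is the label of this pair
in the Coxeter diagram.

Suppose that $W$ is irreducible. Its Coxeter number is $h=2N/n$, and
$\Phi$ consists of one or two $W$-orbits. For an orbit $O$ with set of
positive roots $O^+$, put $N_O=\abs{O^+}$ and $h_O=2N_O/n$. By Schur's
lemma and a comparison of traces,
\begin{equation}\label{eq:schur}
\sum_{\beta\in O^+}(x,\beta)\beta=h_Ox\qquad(x\in V).
\end{equation}
Let $\Theta_O$ be the set of angles in $[0,\pi/2)$ between roots of $O$,
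and let $\nu_\theta$ be the number of roots of $O$ at angle $\theta$
from a given one.

If $W$ is a Weyl group, then $O$ is itself a simply laced root system,
possibly reducible. Hence $\Theta_O\subseteq\{0,\pi/3\}$, and
\eqref{eq:schur} gives $\nu_{\pi/3}=2h_O-4$. The height of
$\alpha\in O^+$ in the root system $O$ is
\[
\hgt_O(\alpha)=\tfrac12\sum_{\beta\in O^+}(\alpha,\beta),
\qquad 1\le\hgt_O(\alpha)<h_O .
\]
In types A, D and E we have $h_O=h$. The two values of $h_O$ are $2n-2$
and $2$ for $B_n$, and both are $6$ for $F_4$.

\begin{defi}
A random element of $W$ is \emph{invariant} if its distribution is
constant on conjugacy classes. We write $w_t=r_1\dotsm r_t$, where the
$r_i$ are independent and uniform in $T$, and, as in~\cite{Sj},
$E^W_{T,\ell}(t)=\E\,\ell(w_t)$.
\end{defi}
\noindent
We use the convention $0^0=1$.

\section{Known results}\label{sec:known}
\noindent
The two results closest to ours are the following.

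\begin{theo}[Sj\"ostrand~\cite{Sj}]\label{th:sj}
For $t\ge0$,
\begin{align*}
E^{A_{n-1}}_{T,\ell}(t)&=\tfrac{n(n-1)}4
-\tfrac{n^2-1}6\bigl(1-\tfrac2{n-1}\bigr)^t
-\tfrac{(n-1)(n-2)}{12}\bigl(1-\tfrac4{n-1}\bigr)^t,\\
E^{B_n}_{T,\ell}(t)&=\tfrac{n^2}2
-\tfrac{n(n+1)}3\bigl(1-\tfrac2n\bigr)^t
-\tfrac{n(n-2)}6\bigl(1-\tfrac4n+\tfrac2{n^2}\bigr)^t,\\
E^{D_n}_{T,\ell}(t)&=\tfrac{n(n-1)}2
-\tfrac{n(2n-1)}6\bigl(1-\tfrac2n\bigr)^t
-\tfrac{n(n-2)}6\bigl(1-\tfrac4n\bigr)^t.
\end{align*}
For $I_2(m)$ and $t\ge1$ the value is $\frac m2$ for even $m$ and
$\frac m2-\frac{(-1)^t}{2m}$ for odd $m$.
\end{theo}
In types A, B and D the proof solves a recurrence for the inversion
probabilities. It succeeds because an operator built from row and column
sums is proportional to its own square. In our setting this
is~\eqref{eq:schur}.

\begin{theo}[Hultman~\cite{Hu}]
As a class function on $A_{n-1}$, the mean length of a conjugacy class is
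$\frac{n(n-1)}4-\frac{n+1}6\chi^{(n-1,1)}-\frac16\chi^{(n-2,1,1)}$.
\end{theo}
Hultman, building on~\cite{EH}, observed that such an expansion gives the
expected length for conjugation-invariant factors, and we use the same
principle. The mean length and descent number of a conjugacy class of
$B_n$ were computed by Campion Loth et al.~\cite{CL}.

As for limit laws, Kahle and Stump~\cite{KS} and Meier and
Stump~\cite{MS} treated uniformly random elements of Coxeter groups.
In symmetric groups, pattern counts (inversions among them) on conjugacy
classes were shown to be asymptotically normal, under assumptions on the
numbers of short cycles, by Hamaker and Rhoades~\cite{HR}, F\'eray and
Kammoun~\cite{FK} and Dubach~\cite{Du}. The class of $w_t$ is itself
random, and for $t$ of order $n$ its fluctuations contribute to the
leading term of the variance.

\section{The mean length of a conjugacy class}\label{sec:class}
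\noindent
Let $g$ be a standard Gaussian vector in $V$. It lies in $uC$, where $C$
is the fundamental chamber and $u$ is uniform in $W$. We have
$\sgn(\alpha,g)=\eps(u^{-1}\alpha)$. Projecting $g$ to the span of two
roots gives the classical identity
\begin{equation}\label{eq:angle}
\E\,\eps(u^{-1}\alpha)\eps(u^{-1}\beta)
=\E\sgn(\alpha,g)\sgn(\beta,g)=1-\tfrac2\pi\angle(\alpha,\beta),
\end{equation}
which for Weyl groups is the covariance formula of~\cite{MS}.
For $w\in W$ define
\[
F(w)=\sum_{\alpha>0}\sgn(\alpha,g)\sgn(\alpha,wg).
\]
The summand is even in $\alpha$, so we may sum over the roots $u\beta$
with $\beta>0$ instead. This shows that
\begin{equation}\label{eq:F}
F(w)=N-2\ell(u^{-1}wu).
\end{equation}
In type A, \eqref{eq:F} amounts to Dubach's construction~\cite{Du} of a
uniform element of a conjugacy class. Finally, put
\[
\psi(w)=\#\{\alpha>0:w\alpha=\alpha\}-\#\{\alpha>0:w\alpha=-\alpha\}.
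\]

\begin{theo}\label{th:class}
In any finite Coxeter group, the mean length of the conjugates of $w$ is
$\frac1\pi\sum_{\alpha>0}\angle(\alpha,w\alpha)$.
In an irreducible Weyl group this equals
\[
\frac N2-\frac{h\tr_V(w)+\psi(w)}6 .
\]
\end{theo}
\begin{proof}
For the first claim, take expectations in~\eqref{eq:F} and
use~\eqref{eq:angle}. In a Weyl group, $\angle(\alpha,w\alpha)$ is a
multiple of $\pi/3$ or $\pi/2$, so
\[
\tfrac1\pi\angle(\alpha,w\alpha)=\tfrac12-\tfrac16(\alpha,w\alpha)
-\tfrac16\bigl(\mathbf 1_{w\alpha=\alpha}-\mathbf 1_{w\alpha=-\alpha}\bigr).
\]
By~\eqref{eq:schur}, $\sum_{\alpha>0}(\alpha,w\alpha)=h\tr_V(w)$.
\end{proof}

\section{Exact formulas in all types}\label{sec:exact}
\noindent
Until the last paragraph of this section, $W$ is irreducible.

\subsection{A definition and two lemmas}

\begin{defi}
Let $M$ be the space of odd functions $\varphi:\Phi\to\R$, with the action
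$(w\varphi)(\alpha)=\varphi(w^{-1}\alpha)$ and the invariant inner product
$\langle\varphi,\varphi'\rangle=\sum_{\alpha>0}\varphi(\alpha)\varphi'(\alpha)$.
Let $M_O$ be the submodule of functions supported on the orbit $O$.
\end{defi}
Note that $\eps\in M$ and $\langle\eps,w\eps\rangle=N-2\ell(w)$.
An operator $B$ on $M_O$ can be written
$(B\varphi)(\alpha)=\sum_{\beta\in O^+}B(\alpha,\beta)\varphi(\beta)$
with a unique \emph{kernel} on $O\times O$ that is odd in each variable.
It commutes with $W$ exactly when its kernel is $W$-invariant.

\begin{lemma}\label{lm:free}
The module $M_O$ is a sum of $\abs{\Theta_O}$ pairwise nonisomorphic,
absolutely irreducible modules. The orthogonal projection $P_\chi$ onto
the constituent with character $\chi$ has a kernel of the form
\[
P_\chi(\alpha,\beta)=\frac{\chi(1)}{N_O}\,
\omega_\chi\bigl(\angle(\alpha,\beta)\bigr),\qquad\omega_\chi(0)=1 .
\]
\end{lemma}
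\begin{proof}
We claim that a $W$-invariant kernel $B(\alpha,\beta)$ depends only on
$\theta=\angle(\alpha,\beta)$. This is clear for $\theta\in\{0,\pi\}$.
For $\theta=\pi/2$, applying $s_\beta$ gives
$B(\alpha,\beta)=B(\alpha,-\beta)$, so the value is $0$.

For any other $\theta$, let $X$ be the plane spanned by $\alpha$ and
$\beta$. If $n\ge3$, then $m_X$ is $3$ or $5$ and is determined by
$\theta$, because roots at angle $\pi/4$ lie in different orbits.
The Coxeter diagram has at most one edge labelled $5$. Its edges
labelled $3$ with ends in $O$ form a connected graph, and two adjacent
ones are conjugate in a subgroup $A_3$. So $O$ and $\theta$ determine $X$
up to the action of $W$, which is trivially true also for $n=2$.
In both cases the group generated by the reflections in the roots of $X$
is transitive on $O\cap X$. Moreover, $-s_\alpha$ preserves $B$, fixes
$\alpha$, and exchanges the two roots of $X$ at angle $\theta$ from
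$\alpha$. The claim follows.

Conversely, every function on $\Theta_O$ defines an invariant kernel.
Hence the operators commuting with $W$ form an algebra of dimension
$\abs{\Theta_O}$ consisting of symmetric operators. Such an algebra is
commutative and isomorphic to $\R^{\abs{\Theta_O}}$, which proves the first
assertion. The normalization follows from $\tr P_\chi=\chi(1)$.
\end{proof}

For a plane $X$ with $m_X$ odd, let $\zeta_X\in M$ be alternately $1$ and
$-1$ around the polygon $\Phi\cap X$, and $0$ elsewhere. Define
\[
Q\varphi=\sum_{m_X\text{ odd}}\langle\zeta_X,\varphi\rangle\,\zeta_X .
\]

\begin{lemma}\label{lm:Q}
On $M$ we have $\sum_{s\in T}(1-s)=h+Q$, and $Q$ kills the restrictions
of linear functions. Also, each root is nonorthogonal to fewer than $2h$
positive roots.
\end{lemma}
\begin{proof}
Fix a root $\alpha$. Each root other than $\pm\alpha$ lies in exactly one
plane $X\ni\alpha$. Number the roots of $X$ cyclically as
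$\alpha=\alpha_0,\dotsc,\alpha_{2m-1}$, where $m=m_X$. Since
$s_{\alpha_j}\alpha=-\alpha_{2j}$,
\[
\sum_{j=1}^{m-1}\bigl(\varphi(\alpha)-\varphi(s_{\alpha_j}\alpha)\bigr)
=(m-2)\varphi(\alpha)+\sum_{j=0}^{m-1}\varphi(\alpha_{2j}).
\]
For even $m$ the last sum vanishes, because $\varphi$ is odd. For odd $m$
it equals $\langle\zeta_X,\varphi\rangle\zeta_X(\alpha)$. Adding the
contribution of $s_\alpha$, we get
\[
\sum_{s\in T}(\varphi-s\varphi)(\alpha)
=\Bigl(2+\sum_{X\ni\alpha}(m_X-2)\Bigr)\varphi(\alpha)+(Q\varphi)(\alpha).
\]
The vertices of a regular polygon sum to zero, so $Q$ kills linear
functions. On these, $\sum_s(1-s)=h$ by~\eqref{eq:schur}. Taking
$\varphi=(\,\cdot\,,\alpha)$ we recover the known identity
$\sum_{X\ni\alpha}(m_X-2)=h-2$, and the formula follows.
The number of positive roots nonorthogonal to $\alpha$ is at most
$1+\sum_{X\ni\alpha,\,m_X\ge3}(m_X-1)\le1+2(h-2)$.
\end{proof}

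\subsection{The general formula}
Below, a sum over $\chi$ runs over the constituents of all the $M_O$.
A character that occurs for two orbits is counted once for each.
For $\alpha\in O^+$, let $\delta_\theta(\alpha)$ be the number of
inversions of $s_\alpha$ that lie in $O$ and make the angle $\theta$
with $\alpha$.

\begin{theo}\label{th:main}
Let $w=\gamma_1\dotsm\gamma_t$, where the $\gamma_i$ are independent
invariant elements of $W$, and put
$\Lambda_\chi=\prod_{i=1}^t\bigl(\E\chi(\gamma_i)/\chi(1)\bigr)$.
\begin{enumerate}
\item[(a)]
The expected length of $w$ is
\[
\frac N2-\sum_\chi c_\chi\,\chi(1)\Lambda_\chi,\qquad\text{where}\quad
c_\chi=\sum_{\theta\in\Theta_O}\nu_\theta
\Bigl(\frac12-\frac\theta\pi\Bigr)\omega_\chi(\theta).
\]
\item[(b)]
A root $\alpha\in O^+$ is an inversion of $w$ with probability
\[
\frac12-\frac12\sum_{\chi\text{ in }M_O}\eps_\chi(\alpha)\Lambda_\chi,
\qquad\text{where}\quad
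\eps_\chi(\alpha)=(P_\chi\eps)(\alpha)=
\frac{\chi(1)}{N_O}\sum_{\theta\in\Theta_O}
\delta_\theta(\alpha)\omega_\chi(\theta).
\]
\item[(c)]
The expected descent number of $w$ is
$\frac n2-\frac1h\sum_\chi\chi(1)\Lambda_\chi$.
\end{enumerate}
For $w=w_t$ we have $\Lambda_\chi=\bigl(1-(h+q_\chi)/N\bigr)^t$, where
$q_\chi$ is the eigenvalue of $Q$ on the constituent $\chi$.
\end{theo}
\begin{proof}
The operator $\E\gamma_i$ commutes with $W$, so it acts on the
constituent $\chi$ as the scalar $\E\chi(\gamma_i)/\chi(1)$.
By independence, and by taking adjoints,
\[
\E w=\E w^{-1}=\sum_\chi\Lambda_\chi P_\chi\quad\text{on }M.
\]
The last assertion of the theorem now follows from Lemma~\ref{lm:Q}.

For (a), we have
$N-2\E\ell(w)=\sum_\chi\Lambda_\chi\langle\eps,P_\chi\eps\rangle$.
The inner product does not change if $\eps$ is replaced by $u\eps$ with
$u\in W$. Averaging over $u$ and using~\eqref{eq:angle} gives
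\begin{equation}\label{eq:c}
\langle\eps,P_\chi\eps\rangle
=\sum_{\alpha,\beta\in O^+}P_\chi(\alpha,\beta)
\Bigl(1-\frac2\pi\angle(\alpha,\beta)\Bigr)=2c_\chi\,\chi(1).
\end{equation}

For (b), we have
$\E\eps(w\alpha)=\sum_\chi\Lambda_\chi(P_\chi\eps)(\alpha)$, so it
suffices to show that
\begin{equation}\label{eq:delta}
\sum_{\beta\in O,\ \angle(\alpha,\beta)=\theta}\eps(\beta)
=\delta_\theta(\alpha)\qquad(\theta\in\Theta_O).
\end{equation}
The map $\beta\mapsto\beta^*=-s_\alpha\beta$ is an involution on the range
of summation. Since $\beta+\beta^*=(\alpha,\beta)\alpha$, the two roots
are not both negative. They are both positive exactly when $\beta$ is an
inversion of $s_\alpha$. Summing $\frac12(\eps(\beta)+\eps(\beta^*))$
proves~\eqref{eq:delta}.

If $\alpha$ is simple, it is the only inversion of $s_\alpha$, so
$\eps_\chi(\alpha)=\chi(1)/N_O$. The orbit $O$ contains $2N_O/h$ simple
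roots: this is trivial if $O=\Phi$, and immediate for $B_n$, $F_4$ and
$I_2(m)$. Hence (c) follows from (b).
\end{proof}

We now determine the constants in every type.

\subsection{The Weyl groups}
Let $\Gamma$ be the operator on $M_O$ with kernel $(\alpha,\beta)$.
By~\eqref{eq:schur}, $\Gamma/h_O$ is the projection onto the linear
functions, a copy of $V$. For a Weyl group, Lemma~\ref{lm:free} shows
that the complement $V^\perp$ is irreducible, unless $h_O=2$, when it is
zero. From the kernels of $\Gamma/h_O$ and $1-\Gamma/h_O$ we read off
the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c||c|c|c|c}
&\chi(1)&\omega_\chi(\pi/3)&c_\chi&\eps_\chi(\alpha)\\ \hline\hline
V&n&1/2&(h_O+1)/6&2\hgt_O(\alpha)/h_O\\
V^\perp&n(h_O-2)/2&-1/(h_O-2)&1/6&1-2\hgt_O(\alpha)/h_O
\end{array}
\]

\begin{theo}\label{th:weyl}
Let $W$ be an irreducible Weyl group other than the dihedral group
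$G_2$, and let $t\ge0$.
\begin{enumerate}
\item[(a)]
The expected length of $w_t$ is
\[
\frac N2-\sum_O\left[\frac{n(h_O+1)}6\Bigl(1-\frac2n\Bigr)^t
+\frac{n(h_O-2)}{12}\Bigl(1-\frac{h+h_O}N\Bigr)^t\right].
\]
\item[(b)]
A root $\alpha\in O^+$ is an inversion of $w_t$ with probability
\[
\frac12-\frac{\hgt_O(\alpha)}{h_O}\Bigl(1-\frac2n\Bigr)^t
+\Bigl(\frac{\hgt_O(\alpha)}{h_O}-\frac12\Bigr)
\Bigl(1-\frac{h+h_O}N\Bigr)^t .
\]
\end{enumerate}
\end{theo}
\begin{proof}
All planes have $m_X\in\{2,3,4\}$. So two roots at angle $\pi/3$ span a
plane with $m_X=3$, and each root of $O$ lies in $\nu_{\pi/3}/2=h_O-2$
such planes. The kernel of $Q$ is therefore $h_O-2$ at angle $0$ and $-1$
at angle $\pi/3$. That is, $Q=h_O-\Gamma$ on $M_O$, with eigenvalue $0$ on
$V$ and $h_O$ on $V^\perp$. Now apply Theorem~\ref{th:main}.
\end{proof}

Part (a) contains the three displayed formulas of Theorem~\ref{th:sj},
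and it gives
\begin{align*}
E^{E_6}_{T,\ell}(t)&=18-13\bigl(\tfrac23\bigr)^t-5\bigl(\tfrac13\bigr)^t,&
E^{E_7}_{T,\ell}(t)&=\tfrac{63}2-\tfrac{133}6\bigl(\tfrac57\bigr)^t
-\tfrac{28}3\bigl(\tfrac37\bigr)^t,\\
E^{E_8}_{T,\ell}(t)&=60-\tfrac{124}3\bigl(\tfrac34\bigr)^t
-\tfrac{56}3\bigl(\tfrac12\bigr)^t,&
E^{F_4}_{T,\ell}(t)&=12-\tfrac{28}3\bigl(\tfrac12\bigr)^t
-\tfrac83\bigl(\tfrac14\bigr)^t.
\end{align*}

\subsection{The groups of type H}
Let $\tau=(1+\sqrt5)/2$. The height of a root, the sum of its coordinates
in the basis of simple roots, now lies in $\Z[\tau]$.

\begin{theo}\label{th:H}
Let $t\ge0$.
\begin{enumerate}
\item[(a)]
The expected length of $w_t$ is
\begin{align*}
E^{H_3}_{T,\ell}(t)&=\tfrac{15}2-\tfrac{31}5\bigl(\tfrac13\bigr)^t
-\tfrac45\,0^t-\tfrac12\bigl(-\tfrac15\bigr)^t,\\
E^{H_4}_{T,\ell}(t)&=30-\tfrac{332}{15}\bigl(\tfrac12\bigr)^t
-\tfrac{64}{15}\bigl(\tfrac14\bigr)^t-\tfrac{18}5\bigl(\tfrac16\bigr)^t.
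\end{align*}
\item[(b)]
Let $\alpha>0$ have height $a+b\tau$ with $a,b\in\Z$, and put
$L=\ell(s_\alpha)$. Then $\alpha$ is an inversion of $w_t$ with probability
\begin{align*}
&\tfrac12-\tfrac{2a+b}{10}\bigl(\tfrac13\bigr)^t
-\tfrac{4a+12b+5-5L}{30}\,0^t
-\tfrac{L+2-2a-3b}{6}\bigl(-\tfrac15\bigr)^t&&\text{in }H_3,\\
&\tfrac12-\tfrac{2a+b}{30}\bigl(\tfrac12\bigr)^t
-\tfrac{4a+8b+3-3L}{30}\bigl(\tfrac14\bigr)^t
-\tfrac{L+4-2a-3b}{10}\bigl(\tfrac16\bigr)^t&&\text{in }H_4.
\end{align*}
\end{enumerate}
\end{theo}
\begin{proof}
The roots form one orbit: the vertices of the icosidodecahedron for
$H_3$, where $(N,h)=(15,10)$, and of the $600$-cell for $H_4$, where
$(N,h)=(60,30)$. The nonzero angles in $\Theta_\Phi$ are
$\pi/5,\pi/3,2\pi/5$. The numbers $\nu_\theta$ are $4,4,4$ and $12,20,12$,
respectively. So $M$ has four constituents.

The first is $V$, with projection $\Gamma/h$. Let $\Gamma'$ arise from
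$\Gamma$ by the substitution $\sqrt5\mapsto-\sqrt5$. Since $W$ and $Q$ act
by integer matrices, $\Gamma'/h$ is the projection onto a second
constituent, the Galois conjugate of $V$, and $Q$ kills this one as well.

Let $q_1\le q_2$ be the eigenvalues of $Q$ on the other two constituents.
They are eigenvalues of an integer matrix, and they are rational because
$h+q_\chi=N-N\chi(s)/\chi(1)$ for $s\in T$. Hence they are integers.
The kernel of $Q$ has the values $-1,-1,1$ at the three angles above.
On the diagonal it is $(\nu_{\pi/5}+\nu_{\pi/3})/2$, which is $4$ or $16$.
So $(\tr Q,\tr Q^2)$ is $(60,420)$ or $(960,18000)$. The relation
$\tr Q^2-(q_1+q_2)\tr Q+q_1q_2(N-2n)=0$ becomes
\[
(20-3q_1)(3q_2-20)=20\qquad\text{or}\qquad(240-13q_1)(13q_2-240)=900,
\]
and the constituent belonging to $q_2$ has dimension
$(\tr Q-(N-2n)q_1)/(q_2-q_1)$.

For $H_3$ the integer solutions are $(0,7)$, $(5,8)$ and $(6,10)$, with
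dimensions $60/7$, $5$ and $3/2$. So $(q_1,q_2)=(5,8)$. For $H_4$ they are
$(15,20)$ and $(18,30)$, with dimensions $36$ and $2$. As $H_4$ has no
irreducible character of degree~$2$ (see~\cite{GP}),
$(q_1,q_2)=(15,20)$. The two projections are now determined by
$P_1+P_2=1-(\Gamma+\Gamma')/h$ and $q_1P_1+q_2P_2=Q$. This gives the
following table, where a row with $\pm$ stands for two constituents.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c||c|c|ccc|c}
&\chi(1)&q_\chi&\omega_\chi(\pi/5)&\omega_\chi(\pi/3)&\omega_\chi(2\pi/5)
&c_\chi\\ \hline\hline
H_3&3&0&\frac{1\pm\sqrt5}4&\frac12&\frac{-1\pm\sqrt5}4
&\frac{31\pm12\sqrt5}{30}\\
&4&5&\frac14&-\frac34&-\frac14&\frac15\\
&5&8&-\frac12&0&\frac12&\frac1{10}\\ \hline
H_4&4&0&\frac{1\pm\sqrt5}4&\frac12&\frac{-1\pm\sqrt5}4
&\frac{83\pm36\sqrt5}{30}\\
&16&15&\frac14&-\frac14&-\frac14&\frac4{15}\\
&36&20&-\frac16&0&\frac16&\frac1{10}
\end{array}
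\]
Part (a) follows from Theorem~\ref{th:main}.

For (b), every inversion of $s_\alpha$ makes an angle less than $\pi/2$
with $\alpha$, so $L=1+\delta_{\pi/5}+\delta_{\pi/3}+\delta_{2\pi/5}$.
By~\eqref{eq:delta},
\[
2(a+b\tau)=\sum_{\beta>0}(\alpha,\beta)
=2+\tau\delta_{\pi/5}+\delta_{\pi/3}+(\tau-1)\delta_{2\pi/5}.
\]
Since $\tau$ is irrational, these equations give
\[
\delta_{\pi/5}=2a+4b-L-1,\qquad\delta_{\pi/3}=L-1-2b,\qquad
\delta_{2\pi/5}=L+1-2a-2b.
\]
Insert these values in Theorem~\ref{th:main}(b).
\end{proof}

\subsection{Dihedral and reducible groups}
In $I_2(m)$ an orbit $O$ is a regular $2N_O$-gon. The constituents of
$M_O$ are the Fourier modes of odd frequency $j$ with $1\le j\le N_O$. Thus
$\omega_\chi(\theta)=\cos j\theta$, and $\chi(1)=2$, except that
$\chi(1)=1$ for $j=N_O$. Since $O^+$ consists of consecutive vertices,
\eqref{eq:c} gives
\[
c_\chi=\frac1{2N_O}\Bigl|\sum_{l=0}^{N_O-1}e^{ijl\pi/N_O}\Bigr|^2
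=\frac1{2N_O\sin^2(j\pi/2N_O)} .
\]
We have $q_\chi=m$ if $m$ is odd and $j=m$, and $q_\chi=0$ otherwise.

Finally, let $W$ be a product of irreducible groups $W_i$ with $N_i$
reflections. Length and descent number are additive over the factors,
and the components of an invariant element are invariant. So
Theorem~\ref{th:main} applies to each factor. For random reflections,
each power $\lambda^t$ in a formula for $W_i$ is replaced by
$\bigl(1-\frac{N_i}N(1-\lambda)\bigr)^t$. This covers all finite Coxeter
groups.

\section{The limit law}\label{sec:limit}
\noindent
Let $G$ denote a standard normal variable, and define
\[
v(u)=\frac{5+6e^{-u}-(6+8u)e^{-3u}-(5+4u)e^{-4u}}{180}.
\]

\begin{theo}\label{th:clt}
There is an absolute constant $C$ with the following property.
Let $W$ be a finite irreducible Coxeter group, let $t\ge1$, and put
\[
k=\min(n,t),\qquad\sigma^2=nh^2\,v(2t/n),\qquad
\ell^*=\frac{\ell(w_t)-E^W_{T,\ell}(t)}{\sigma}.
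\]
\begin{enumerate}
\item[(a)]
$\abs{\Prob(\ell^*\le y)-\Prob(G\le y)}\le C/\sqrt k$ for all real $y$.
\item[(b)]
$\Prob(\abs{\ell^*}\ge y)\le2e^{-y^2/C}$ for all $y\ge0$.
\end{enumerate}
In particular, if $k\to\infty$, then $\ell^*$ tends to $G$ in distribution
and with all moments, and $\Var\ell(w_t)\sim\sigma^2$.
\end{theo}

With $x=e^{-u}$ we can write
\begin{equation}\label{eq:v}
180\,v(u)=(1-x)(5+11x+11x^2+5x^3)-ux^2(8x+4x^2).
\end{equation}
Since $ux\le1-x$, this is at least $5(1-x)$. Hence $v(u)\asymp\min(u,1)$
and $\sigma\asymp h\sqrt k$. Here and below, implied constants are absolute.
For bounded $n$ the variable $\ell^*$ is bounded, and the theorem holds if
$C$ is large enough.

We may therefore assume that $n$ is large and that $W$ has type A, B or D.
Then $W$ acts on $\R^d$ by permutations, with $d=n+1$, or by signed
permutations, with $d=n$. Put $\kappa=1$ in type A and $\kappa=2$
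otherwise, so that $h=\kappa d+O(1)$. In the definition of $F(w)$ we may
take $g$ to be standard Gaussian in $\R^d$.

For $w\in W$, let $p$ be the number of basis vectors fixed by $w$, let $q$
be the number of positive $2$-cycles, and let $r$ be the number of
negative cycles of length $1$ or $2$. (The sign of a cycle is the product
of the signs in it.) We first study $F(w)$ for fixed $w$, and then the
numbers $p,q,r$ for $w=w_t$. The \emph{distance} between two distributions
is the supremum distance between their distribution functions.

\subsection{A fixed conjugacy class}
Let $\mu(w)$ and $\varsigma(w)$ be the mean and the standard deviation of
$F(w)$. The next two lemmas use dependency graphs and Hoeffding's
projection, as Dubach~\cite{Du} does in type A. Nonorthogonality of roots
is used as a dependency graph in~\cite{MS}.

\begin{lemma}\label{lm:rinott}
Fix $c>0$. If $w$ is a product of $t$ reflections and
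$\varsigma(w)\ge ch\sqrt k$, then $F(w)$ is within distance $C_c/\sqrt k$
of $\mu(w)+\varsigma(w)G$, where $C_c$ depends only on $c$.
\end{lemma}
\begin{proof}
We use a theorem of Rinott~\cite[Theorem~2.2]{Ri}. Consider at most $J$
random variables, bounded by $1$ in absolute value and indexed by the
vertices of a graph with degrees less than $D$. Suppose that disjoint
subfamilies with no edge between them are independent. If the sum has
variance $\varsigma^2$, then its distance from the normal law with the
same mean and variance is
\[
O\bigl(D/\varsigma+J^{1/2}D^{3/2}/\varsigma^2+JD^2/\varsigma^3\bigr).
\]

The term of $F(w)$ indexed by $\alpha$ is constant if $w\alpha=\alpha$.
By Lemma~\ref{lm:Q}, a reflection moves fewer than $2h$ positive roots, so
at most $\min(N,2ht)\le2hk$ terms remain. Join $\alpha$ and $\beta$ if one
of $\alpha,w^{-1}\alpha$ is nonorthogonal to one of $\beta,w^{-1}\beta$.
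Projections of $g$ to orthogonal subspaces are independent, so Rinott's
theorem applies with $J=2hk$ and $D=8h$.
\end{proof}

\begin{lemma}\label{lm:moments}
With $m=d-p$, define
\[
45\,H(p,q)=4pm^2+m(12pd+5m^2)+2q(8p^2+12pm+5m^2).
\]
Then
\[
\mu(w)=\frac\kappa3\Bigl(dp+\frac{p^2}2\Bigr)+O\bigl(d(1+r)\bigr),\qquad
\varsigma(w)=\kappa\sqrt{H(p,q)}+O\bigl(d(1+r)\bigr).
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{th:class}, $3\mu(w)=h\tr_V(w)+\psi(w)$, and
$\tr_V(w)=p+O(1+r)$. A root with $w\alpha=\pm\alpha$ is supported on
$1$-cycles or on a single $2$-cycle, so $\psi(w)=\kappa p^2/2+O(d(1+r))$.
This proves the first formula.

Apply to each coordinate of $g$ the odd increasing map that makes it
uniform on $[-1,1]$, and call the resulting vector $U$. This preserves
the signs of all $g_i\pm g_j$ and commutes with $w$. Put
$X_i=(U_i,(wU)_i)$. Then
\[
F(w)=\sum_{i<j}K(X_i,X_j)+O(d),
\]
where $K((a,b),(a',b'))=\sgn(a-a')\sgn(b-b')$ in type A. In types B and D
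we add the term $\sgn(a+a')\sgn(b+b')$. The error $O(d)$ accounts for the
roots along the coordinate axes in type B.

Let $K_j(a,b)=\E K((a,b),X_j)$ and
\[
R_{ij}=K(X_i,X_j)-K_j(X_i)-K_i(X_j)+\E K_j(X_i).
\]
These variables are bounded. Call two indices \emph{close} if they are
equal or consecutive in a cycle of $w$. If one of $i,j,i',j'$ is close to
none of the other three, then its $X$-variable is independent of the other
three, and integrating it out gives $\E R_{ij}R_{i'j'}=0$. Only $O(d^2)$
quadruples remain, so $\sum_{i<j}R_{ij}$ has $L^2$-norm $O(d)$.

We have $K_j(a,b)=\kappa(1-\abs{a-b})$ if $w$ fixes the $j$th basis
vector, and $K_j(a,b)=\kappa ab$ if $j$ lies in a cycle of length at
least $2$. Hence $\sum_{j\ne i}K_j=\kappa f+O(1+r)$, where
\[
f(a,b)=p(1-\abs{a-b})+mab .
\]
So, up to an error $O(d(1+r))$, the number $\varsigma(w)$ is $\kappa$ times
the standard deviation of $\sum_if(X_i)$.

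Different cycles contribute independently to this sum. Integration gives
\begin{align*}
A&:=\Var f(U_1,U_2)=\tfrac29p^2+\tfrac4{15}pm+\tfrac19m^2,\\
B&:=\Cov\bigl(f(U_1,U_2),f(U_2,U_3)\bigr)=\tfrac1{45}p^2 .
\end{align*}
Signs in front of the $U_i$ do not affect these values, since
$\E f(a,U_1)=p(1-a^2)/2$ is even in $a$. A fixed basis vector contributes
$\Var(mU_1^2)=4m^2/45$ to the variance. A cycle of length $l\ge3$
contributes $l(A+2B)$. A positive $2$-cycle has two equal terms and
contributes $4A$. Each of the other $r$ cycles contributes $O(d^2)$.
The total is
\[
\tfrac4{45}pm^2+m(A+2B)+2q(A-2B)+O(d^2r)=H(p,q)+O(d^2r),
\]
whose square root is $\sqrt{H(p,q)}+O(d\sqrt r)$.
\end{proof}

\subsection{The short cycles}
From now on, put
\[
x=e^{-2t/d},\qquad z=\sqrt{dx(1-x)-2tx^2}.
\]
The radicand is nonnegative, and both $z^2$ and $tx^2$ are $O(k)$.
Let $Z$ be the number of coordinates moved by none of $r_1,\dotsc,r_t$.

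\begin{lemma}\label{lm:cycles}
For $w=w_t$ we have
\[
\E r+\E\abs{p-Z}=O(1),\qquad\E(Z-dx)^2=O(k),\qquad
\E\abs{q-tx^2}=O(\sqrt k).
\]
Moreover, $G$ can be coupled with $Z$ so that $\E\abs{Z-dx-zG}=O(1)$.
\end{lemma}
\begin{proof}
If $b\in\{2,4,8\}$ and $\xi=1-b/d+O(d^{-2})$, then taking logarithms
shows that, uniformly in $t$,
\begin{equation}\label{eq:exp}
\xi^{t-j}=e^{-bt/d}+O(d^{-1}e^{-t/d})\qquad(j=0,1,2).
\end{equation}
Let $\rho_j$ be the probability that a random reflection moves none of
$j$ given coordinates. Let $\eta$ be the probability that it exchanges
two given coordinates, up to sign. Then
\begin{align*}
\rho_j&=\frac{(d-j)(d-j-1)}{d(d-1)},&\eta&=\frac2{d(d-1)}
&&\text{in types A and D},\\
\rho_j&=\frac{(d-j)^2}{d^2},&\eta&=\frac2{d^2}&&\text{in type B}.
\end{align*}
We have $\E\binom Zj=\binom dj\rho_j^t$ and
$\rho_1^2-\rho_2=2d^{-2}+O(d^{-3})$. By~\eqref{eq:exp} and the mean value
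theorem, $\E Z=dx+O(1)$ and
\[
\Var Z=d\rho_1^t-d\rho_2^t-d^2(\rho_1^{2t}-\rho_2^t)=z^2+O(1).
\]
In particular, $\E(Z-dx)^2=O(k)$.

Next, $Z$ is distributed as a sum of independent Bernoulli variables, as
observed by Vatutin and Mikhailov~\cite{VM}. Indeed, up to a constant
factor, the polynomial
$y^d\,\E(1+1/y)^Z=\sum_j\binom dj\rho_j^ty^{d-j}$ arises from $(1+y)^d$ by
$t$ applications of $y^2\partial_y^2$ or of $(y\partial_y)^2$. By Rolle's
theorem it has only real zeros, and hence so does the probability
generating function of $Z$. The $L^1$ Berry--Esseen
theorem~\cite[Chapters~3 and~4]{CGS} says that a sum of independent
centred variables $\xi_i$ with total variance $\varsigma^2$ can be coupled
with $\varsigma G$ at $L^1$-distance
$O(\sum_i\E\abs{\xi_i}^3/\varsigma^2)$. For centred Bernoulli variables
this is $O(1)$. Since $\sqrt{\Var Z}=z+O(1)$, we obtain the required
coupling.

Let $Y$ count the pairs of coordinates that are exchanged, up to sign, by
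one of the $r_i$ and left untouched by all the others. By~\eqref{eq:exp},
\begin{align*}
\E Y&=\tbinom d2t\eta\rho_2^{t-1}=tx^2+O(1),\\
\E Y(Y-1)&=\tbinom d2\tbinom{d-2}2t(t-1)\eta^2\rho_4^{t-2}\le t^2x^4+O(k).
\end{align*}
Thus $\E(Y-tx^2)^2=O(k)$.

Finally, let $\bar p$ and $\bar q$ count the $1$-cycles and $2$-cycles of
the unsigned permutation underlying $w_t$. Then
\[
Z\le p\le\bar p,\qquad Y\le q\le\bar q,\qquad r=(\bar p-p)+(\bar q-q),
\]
so it remains to show that $\E\bar p=dx+O(1)$ and $\E\bar q=tx^2+O(1)$.
In terms of characters of the symmetric group,
\[
\bar p=1+\chi^{(d-1,1)},\qquad2\bar q=1+\chi^{(d-2,2)}-\chi^{(d-2,1,1)}.
\]
These three characters have degrees $d-1$, $\frac{d(d-3)}2$ and
$\frac{d(d-3)}2+1$. The element $\sum_{i<j}(1-(i\,j))$ acts in them as
$d$, $2d-2$ and $2d$ (see~\cite{DS}). Therefore
\begin{align*}
\E\bar p&=1+(d-1)(1-\eta d)^t,\\
\E\bar q&=\tfrac{d(d-3)}4\bigl[(1-2\eta d+2\eta)^t-(1-2\eta d)^t\bigr]+O(1).
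\end{align*}
Now~\eqref{eq:exp} and the mean value theorem finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:clt}}
Take $G$ from Lemma~\ref{lm:cycles}, and let $g$ be independent of
everything else. Since $w_t$ is invariant, \eqref{eq:F} shows that
$F=F(w_t)$ is distributed as $N-2\ell(w_t)$. Put
\[
\sigma_1=\frac{\kappa d}3(1+x)z,\qquad\sigma_2=\kappa\sqrt{H(dx,tx^2)}.
\]
With $u=2t/d$, expansion gives
\begin{align*}
45\sigma_1^2/(\kappa^2d^3)&=(1-x)(5x+10x^2+5x^3)-ux^2(5+10x+5x^2),\\
45\sigma_2^2/(\kappa^2d^3)&=(1-x)(5+6x+x^2)+ux^2(5+2x+x^2).
\end{align*}
Hence $\sigma_2\asymp d\sqrt k$. By~\eqref{eq:v}, and because
$uv'(u)/v(u)$ is bounded,
\begin{equation}\label{eq:sum}
\sigma_1^2+\sigma_2^2=4\kappa^2d^3v(2t/d)=4\sigma^2\bigl(1+O(1/d)\bigr).
\end{equation}

In the formula for $\mu$ in Lemma~\ref{lm:moments}, replace $p$ by $Z$ and
expand about $dx$. By Lemma~\ref{lm:cycles}, $\mu(w_t)$ equals a constant
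plus $\sigma_1G$, up to an error of $L^1$-norm $O(d)$. Taking expectations
shows that the constant is $\E F+O(d)$. So
\[
\Delta_1:=\abs{\mu(w_t)-\E F-\sigma_1G}\quad\text{satisfies}\quad
\E\Delta_1=O(d).
\]
The partial derivatives of $H$ are $O(d^2)$ on $[0,d]^2$. Hence
\[
\bigl|\kappa\sqrt{H(p,q)}-\sigma_2\bigr|
\le\frac{\abs{\kappa^2H(p,q)-\sigma_2^2}}{\sigma_2}
=O\Bigl(\frac d{\sqrt k}\Bigr)\bigl(\abs{p-dx}+\abs{q-tx^2}\bigr),
\]
and the same two lemmas show that
\[
\Delta_2:=\abs{\varsigma(w_t)-\sigma_2}\quad\text{satisfies}\quad
\E\Delta_2=O(d).
\]

Given $w_t$ and $G$, the conditional law of $F$ is within distance
\[
O\bigl(k^{-1/2}+(\Delta_1+\Delta_2)/\sigma_2\bigr)
\]
of the normal law with mean $\E F+\sigma_1G$ and variance $\sigma_2^2$.
This is trivial if $\Delta_2>\sigma_2/2$. Otherwise it follows from
Lemma~\ref{lm:rinott} and a comparison of two normal laws. After averaging
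over $w_t$ and $G$, the law of $F$ is within distance $O(k^{-1/2})$ of the
normal law with mean $\E F$ and variance $\sigma_1^2+\sigma_2^2$.
By~\eqref{eq:sum}, this proves (a).

For (b), let $P=\frac1N\sum_{s\in T}s$ act on $M$, and put
$\lambda=1-2/n$. Theorem~\ref{th:weyl}(b) gives
$\abs{(P^j\eps)(\alpha)}=\abs{\E\eps(w_j\alpha)}\le3\lambda^j$ for all roots
$\alpha$. Consider the martingale
\[
D_j=\E\bigl[N-2\ell(w_t)\mid r_1,\dotsc,r_j\bigr]
=\langle\eps,w_jP^{t-j}\eps\rangle .
\]
We have $w_j=sw_{j-1}$ for some reflection $s$, and $\ell(s)<2h$ by
Lemma~\ref{lm:Q}. So $D_j=\langle s\eps,w_{j-1}P^{t-j}\eps\rangle$ differs
by at most $12h\lambda^{t-j}$ from $\langle\eps,w_{j-1}P^{t-j}\eps\rangle$,
which does not depend on $r_j$. Thus
$\abs{D_j-D_{j-1}}\le24h\lambda^{t-j}$. The squares of these bounds sum to
$O(h^2k)=O(\sigma^2)$, and Azuma's inequality gives (b). Convergence of
moments follows from (a) and (b). \qed

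\subsection{Sharpness and a consequence}
The condition $k\to\infty$ is necessary for $\ell^*$ to tend to $G$,
because $\ell(w_t)\le2hk$ and so $\ell^*=O(\sqrt k)$.

The bound in (a) cannot be replaced by $o(k^{-1/2})$. Indeed, fix $t$ and
let $n\to\infty$ in type A. The $t$ transpositions are disjoint with
probability tending to $1$, and then $\ell(w_t)=\sum_i\ell(r_i)+O(t^2)$.
Also $\sigma^2/n^2\to2t/9$. So $\ell^*$ tends to the standardized sum of
$t$ independent copies of $\abs{U_1-U_2}$. This summand has a density and
a nonzero third cumulant. By the Edgeworth expansion~\cite[XVI.4]{Fe}, the
distance of the standardized sum from $G$ has exact order $t^{-1/2}$.

For a uniform element of $W$, the length minus $N/2$, divided by
$h\sqrt n/6$, tends to $G$ as $n\to\infty$ (see~\cite{KS}). We can now
locate the time at which the walk reaches this law.

\begin{cor}
Let $W$ run through irreducible groups with $n\to\infty$, and let
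$t=\frac14n\log n+cn+o(n)$ for a fixed real $c$. Then
\[
\frac{\ell(w_t)-N/2}{h\sqrt n/6}\longrightarrow G-e^{-2c}
\]
in distribution.
\end{cor}
\begin{proof}
Since $v(u)\to1/36$ as $u\to\infty$, we have $\sigma\sim h\sqrt n/6$.
By Theorem~\ref{th:weyl}(a),
\[
\frac N2-E^W_{T,\ell}(t)=\bigl(1+o(1)\bigr)\frac{nh}6e^{-2t/n}+O(h)
=\bigl(e^{-2c}+o(1)\bigr)\frac{h\sqrt n}6 .
\]
Now apply Theorem~\ref{th:clt}.
\end{proof}

\section{Conclusion and ideas for future research}\label{sec:future}
\noindent
The table shows the finite Coxeter groups covered by our results.
\begin{center}
\medskip
\begin{tabular}{l||c|c}
&random reflections&any invariant factors\\ \hline\hline
expected length&all&all\\ \hline
inversion probabilities&all&all\\ \hline
expected descent number&all&all\\ \hline
limit law of the length&irreducible&---
\end{tabular}
\medskip
\end{center}

Our formula for the variance is only asymptotic. An exact one would follow
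from a decomposition of $\eps\otimes\eps$ in the symmetric square of $M$,
and we do not know whether the answer has a uniform shape. For reducible
groups, it would be interesting to have a criterion for asymptotic
normality of $\ell(w_t)$ that extends the criterion of~\cite{KS} for
uniform elements.

Finally, a random \emph{simple} reflection is in general not invariant, so
the questions about $E^W_{S,\ell}(t)$ raised in~\cite{Sj} are not answered
here. That expectation is still governed by an operator on $M$, namely
$\sum_{s\in S}s$, but this operator need not be a scalar on the
constituents.

\begin{thebibliography}{99}

\bibitem{BM}
M.~Bousquet-M\'elou, The expected number of inversions after $n$ adjacent
transpositions, \emph{Discrete Math. Theor. Comput. Sci.} 12 (2010), 65--88.

\bibitem{CL}
J.~Campion Loth, M.~Levet, K.~Liu, S.~Sundaram and M.~Yin, Moments of colored
permutation statistics on conjugacy classes, arXiv:2305.11800.

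\bibitem{CGS}
L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao, \emph{Normal Approximation by
Stein's Method}, Springer, 2011.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani, Generating a random permutation with random
transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem{Du}
V.~Dubach, A geometric approach to conjugation-invariant random permutations,
arXiv:2402.10116.

\bibitem{Er}
N.~Eriksen, Expected number of inversions after a sequence of random adjacent
transpositions---an exact expression, \emph{Discrete Math.} 298 (2005),
155--168.

\bibitem{EH}
N.~Eriksen and A.~Hultman, Estimating the expected reversal distance after a
fixed number of reversals, \emph{Adv. in Appl. Math.} 32 (2004), 439--453.

\bibitem{EES}
H.~Eriksson, K.~Eriksson and J.~Sj\"ostrand, Expected number of inversions
after a sequence of random adjacent transpositions, in \emph{Formal Power
Series and Algebraic Combinatorics}, Springer, 2000.

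\bibitem{Fe}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications},
vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FK}
V.~F\'eray and M.~S. Kammoun, Asymptotic normality of pattern counts in
conjugacy classes, \emph{Electron. J. Probab.} 29 (2024).

\bibitem{GP}
M.~Geck and G.~Pfeiffer, \emph{Characters of Finite Coxeter Groups and
Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem{HR}
Z.~Hamaker and B.~Rhoades, Characters of local and regular permutation
statistics, arXiv:2206.06567.

\bibitem{Hu}
A.~Hultman, Permutation statistics of products of random permutations,
\emph{Adv. in Appl. Math.} 54 (2014), 1--10.

\bibitem{Hum}
J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge
University Press, 1990.

\bibitem{KS}
T.~Kahle and C.~Stump, Counting inversions and descents of random elements in
finite Coxeter groups, \emph{Math. Comp.} 89 (2020), 437--464.

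\bibitem{MS}
K.~Meier and C.~Stump, Central limit theorems for generalized descents and
generalized inversions in finite root systems, arXiv:2202.05580.

\bibitem{Ri}
Y.~Rinott, On normal approximation rates for certain sums of dependent random
variables, \emph{J. Comput. Appl. Math.} 55 (1994), 135--143.

\bibitem{Sj}
J.~Sj\"ostrand, Expected length of a product of random reflections,
\emph{Proc. Amer. Math. Soc.} 140 (2012), 4369--4380; arXiv:1011.5358.

\bibitem{VM}
V.~A. Vatutin and V.~G. Mikhailov, Limit theorems for the number of empty
cells in an equiprobable scheme for group allocation of particles,
\emph{Theory Probab. Appl.} 27 (1982), 734--743.

\end{thebibliography}

\end{document}
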